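# The exceptional set in the local isomorphism problem for families of compact complex manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every holomorphic family of compact complex manifolds over a reduced base has the local isomorphism property outside a countable union of locally closed, nowhere dense analytic sets. No assumption is made on the fibers or on their vector fields. This answers a question of Kirschner and contains a conjecture stated by Li. Two pointwise isomorphic families of Kähler manifolds are shown to be locally isomorphic outside a nowhere dense closed analytic set. If moreover the fibers contain no rational curve and the base is locally irreducible, they are locally isomorphic everywhere. Analyticity fails for non-Kähler fibers: we construct two pointwise isomorphic families of threefolds without vector fields over $\mathbb C$ which fail to be locally isomorphic exactly at $0$ and at the points $\pm2^j$, $j\in\mathbb Z$.

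## Introduction

We study the passage from isomorphisms of fibers to isomorphisms of families. Let $\mathcal X\to S$ and $\mathcal X'\to S$ be holomorphic families of compact complex manifolds over a reduced complex space. They are *pointwise isomorphic* if $X_s\simeq X'_s$ for all $s$. They are *locally isomorphic at $s$* if, over some neighborhood of $s$, there is a biholomorphism between them inducing the identity on the base. We write $B(\mathcal X,\mathcal X')$ for the closed set of points at which they are not locally isomorphic.

Following Meersseman [Me1], we say that $\mathcal X$ has the *local isomorphism property* at $s$ if every family defined near $s$ and pointwise isomorphic to $\mathcal X$ there is locally isomorphic to $\mathcal X$ at $s$. The points where this fails form the *exceptional set* $\Sigma(\mathcal X)$. It contains $B(\mathcal X,\mathcal X')$ for every $\mathcal X'$ pointwise isomorphic to $\mathcal X$.

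Over a smooth base, $\Sigma$ is empty for trivial families [F-G], and for families of tori or of negatively curved manifolds [We]. It is non-empty for some families of Hopf surfaces [K-S1]. Wehler [We] asked whether it is empty whenever $h^0(s)=\dim H^0(X_s,\Theta)$ is constant, and the main theorem of [Me1], Theorem 3, asserts that it is. That statement is false: Kirschner [Ki] found a counterexample among K3 surfaces. He asked what remains of it.

**Question 1** (Kirschner). *If $h^0$ is constant, does $\mathcal X$ have the local isomorphism property at the general, or at the very general, point of $S$?*

Li [Li, Conjecture 1.2] states a weaker form, in which the second family is fixed: if $S$ is smooth and $h^0$ is constant, then $B(\mathcal X,\mathcal X')$ is nowhere dense. He proves it for projective non-uniruled fibers over a Riemann surface. For a fixed pair of pointwise isomorphic families one would hope for more.

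**Question 2.** *Is $B(\mathcal X,\mathcal X')$ contained in a nowhere dense closed analytic subset of $S$?*

We answer both questions. Call a subset of $S$ *thin* if it lies in a countable union of locally closed, nowhere dense analytic subsets. A thin set is meager and has measure zero. In a curve, thin means countable.

**Theorem 1.** *For every family $\mathcal X\to S$ over a reduced base, $\Sigma(\mathcal X)$ is thin.*

Thus the conclusion of [Me1, Theorem 3] holds outside one thin set, which does not depend on the second family, and the hypothesis on $h^0$ is not needed. Li's conjecture follows. For Kähler fibers we obtain more.

**Theorem 2.** *Let $\mathcal X\to S$ be a family over a reduced base whose fibers are Kähler.*

*(i) If $\mathcal X'$ is pointwise isomorphic to $\mathcal X$, then $B(\mathcal X,\mathcal X')$ lies in a nowhere dense closed analytic subset of $S$. If $S$ is smooth and $h^0$ is constant, it is itself analytic.*

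*(ii) If $S$ is smooth and $h^0$ is constant, every point has a connected neighborhood $U$ such that $\Sigma(\mathcal X)\cap U$ lies in a countable union of proper closed analytic subsets of $U$.*

The next result is a criterion at a prescribed point. It extends Wehler's theorem on tori.

**Theorem 3.** *Let $S$ be reduced and irreducible at $0$. If $X_0$ is Kähler and contains no rational curve, then $\mathcal X$ has the local isomorphism property at $0$.*

Finally, we show that Theorem 1 is sharp, even when $h^0$ vanishes identically.

**Theorem 4.** *There is a family of K3 surfaces over a disk whose exceptional set is dense.*

**Theorem 5.** *(i) There is a family $\mathcal X\to\mathbb C$ of compact threefolds with $h^0\equiv0$ which is pointwise isomorphic to its pull-back $\mathcal X'$ by $t\mapsto-t$, and such that*
$$B(\mathcal X,\mathcal X')=\{0\}\cup\{\pm2^j\mid j\in\mathbb Z\}.$$

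*(ii) There are pointwise isomorphic families of compact threefolds with $h^0\equiv 0$, over a connected smooth surface $S$, such that $B(\mathcal X,\mathcal X')$ lies in no countable union of proper closed analytic subsets of $S$.*

So the answer to Question 2 is yes for Kähler fibers and no in general. The answer to Question 1 is no for "general". It is yes for "very general" if locally closed analytic sets are allowed, and they must be allowed as soon as $\dim S\ge2$.

Theorem 1 rests on the complex space of isomorphisms between fibers and on a countability statement for maps into Kuranishi spaces (Lemma 4). Theorems 2 and 3 use cycle spaces in the manner of Lieberman [Lie] and Fujiki [Fu1]. See [Me2, Section 12] for a variant of the problem in the Kähler case, where the isomorphisms are isotopic to the identity. Theorem 4 uses flops, whose relevance was pointed out by Kirschner and Schwald [Ki, Section 4]. For Theorem 5 we blow up a moving point on a non-Kähler threefold with an action of $(\mathbb C^*)^2$.

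## I. Notations and background

Complex spaces are Hausdorff and second countable. A *family* is a proper smooth morphism with connected fibers over a reduced base. We write $\Theta$ for the tangent sheaf along the fibers and $\mathbb D$ for the unit disk. The sets $\{h^0\ge c\}$ are closed analytic subsets of the base, by Grauert's semicontinuity theorem. We use the following classical results.

**Proposition N** ([Po], [Na]). *Let $\mathcal X,\mathcal X'$ be families over $S$. There is a complex space $J\to S$ such that, for each morphism $v:V\to S$, the lifts of $v$ to $J$ correspond to the isomorphisms $v^*\mathcal X\to v^*\mathcal X'$. Its points are the biholomorphisms $X_s\to X'_s$, and its topology is that of uniform convergence.*

The space $J$ is open in the relative Douady space of $\mathcal X\times_S\mathcal X'$. It is second countable, because families are locally trivial as topological bundles and the space of continuous maps between two compact manifolds is second countable. We denote its reduction by
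$$r:I=I(\mathcal X,\mathcal X')\longrightarrow S.$$
The families are pointwise isomorphic if and only if $r$ is onto. They are locally isomorphic at $s$ if and only if $r$ has a holomorphic section near $s$.

**Proposition K** ([Ku]). *Let $Y$ be a compact complex manifold with a Hermitian metric. There is a family $\mathcal K\to K$, where $K$ is a reduced analytic subset of a neighborhood of $0$ in $H^1(Y,\Theta)$, with the following properties. Its fiber $Y_0$ is $Y$, and its Kodaira–Spencer map at $0$ is injective. It is complete at every $u\in K$: a family with a fiber isomorphic to $Y_u$ is, near that fiber, the pull-back of $\mathcal K$ by a map sending the base point to $u$. The fiber $Y_u$ is the smooth manifold $Y$ with the complex structure defined by a form $\alpha(u)$, and $\alpha$ is equivariant under the automorphisms of $Y$ preserving the metric.*

**Proposition G** ([B-S, Chapter III]). *Let $\pi:\mathcal X\to S$ be a family and $0\in S$. Near $0$ there is a complex $\mathcal E^0\to\mathcal E^1\to\cdots$ of free $\mathcal O_S$-modules of finite rank, whose differentials vanish at $0$, with isomorphisms*
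$$R^j\pi_*(\Theta\otimes\pi^*\mathcal M)\simeq\mathcal H^j(\mathcal E^\bullet\otimes\mathcal M)$$
*functorial in the coherent sheaf $\mathcal M$.*

Suppose that $h^0$ is constant. Taking residue fields for $\mathcal M$, we see that $\mathcal E^0\to\mathcal E^1$ vanishes at every point. It is therefore zero, since $S$ is reduced. In particular $\pi_*\Theta$ then has local sections inducing a basis of each $H^0(X_s,\Theta)$.

**Proposition B** ([Ba], [Lie], [Fu1]). *Let $\mathcal P\to S$ be a family. The non-zero effective compact $n$-cycles contained in its fibers form a reduced complex space $C$ over $S$. The incidence set in $C\times\mathcal P$ is analytic and proper over $C$. The homology class of a cycle is locally constant on $C$. A set of cycles of bounded volume, lying over a compact subset of $S$, is relatively compact.*

A subset of a complex space is *constructible* if it is locally a finite union of differences of analytic sets.

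**Proposition C** (Chevalley–Remmert, see [Lo]). *The image of a constructible set under a proper holomorphic map is constructible. The closure of a constructible set is analytic, and the set contains a dense open subset of its closure.*

## II. Preliminary results on spaces of isomorphisms

**Lemma 1.** *Let $r:I\to U$ be a holomorphic map from a reduced complex space to a manifold. Then $I$ is a countable union of locally closed submanifolds $I_a$ such that $r(I_a)$ is a locally closed submanifold of $U$, and $r:I_a\to r(I_a)$ is isomorphic to the projection of a product of two polydisks onto a factor.*

*Proof.* There are countably many irreducible components, so we may assume $I$ irreducible and use induction on its dimension. On the open set where $I$ is smooth and $r$ has maximal rank, apply the constant rank theorem and extract a countable cover. What remains is the singular locus of $I$ and a proper analytic subset of its smooth locus. Both have smaller dimension. $\square$

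We call $I_a$ *horizontal* if $r(I_a)$ is open. Otherwise $r(I_a)$ is thin.

**Proposition 1.** *If $\mathcal X$ and $\mathcal X'$ are pointwise isomorphic, then $B(\mathcal X,\mathcal X')$ is thin.*

*Proof.* The singular locus of $S$ is thin, so we may assume $S$ smooth. Apply Lemma 1 to $I(\mathcal X,\mathcal X')\to S$. The sets $r(I_a)$ cover $S$. If $I_a$ is horizontal, then $r$ has a section over the open set $r(I_a)$. Hence $B$ lies in the union of the other sets $r(I_a)$. $\square$

Since $B$ is closed, it is nowhere dense. This already proves Li's conjecture.

The next lemma is a form of the last step in the argument of [Me1, Section V.2]. It will be needed only in Section IV.

**Lemma 2.** *Assume that $h^0\equiv k$ for $\mathcal X$, and let $\phi\in I(\mathcal X,\mathcal X')$ lie over $s$. There is a germ of analytic subset $(S_\phi,s)\subset(S,s)$ such that $(I,\phi)\simeq(S_\phi,s)\times(\mathbb C^k,0)$ over $S$.*

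*Proof.* The fiber $J_s$ is isomorphic to $\operatorname{Aut}(X_s)$. It is smooth of dimension $k$, as its Zariski tangent spaces are isomorphic to $H^0(X_s,\Theta)$. Choose $w:(J,\phi)\to(\mathbb C^k,0)$ restricting to coordinates on $J_s$. The fiber of $(r,w)$ through $\phi$ is a reduced point. Hence $(r,w)$ embeds a neighborhood of $\phi$ in $I$ into $S\times\mathbb C^k$.

Let $\xi_1,\dots,\xi_k$ be a local basis of $\pi_*\Theta$. For $\psi\in I$ near $\phi$, consider the map
$$c\longmapsto w\big(\psi\circ\exp(c_1\xi_1+\dots+c_k\xi_k)\big).$$
It depends continuously on $\psi$, and is a local biholomorphism at $c=0$ when $\psi=\phi$. So its image contains a ball $D$ about $0$ which is independent of $\psi$. Thus $I$ contains $\{r(\psi)\}\times D$ for all $\psi$ near $\phi$. The lemma follows, with $S_\phi\times\{0\}=I\cap(S\times\{0\})$. $\square$

## III. The exceptional set of an arbitrary family

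### 1. Isomorphic fibers in the Kuranishi family

In the notation of Proposition K, put
$$L=\{u\in K\mid h^0(u)=h^0(0)\}.$$
For $K$ small this is a closed analytic subset, which we give its reduced structure. The following lemma is close to [Me1, Theorem 2 and Corollary 2]. We prove it independently.

**Lemma 3.** *After shrinking $K$, each compact complex manifold is isomorphic to $Y_u$ for at most countably many $u\in L$.*

*Proof.* We first show that the Kodaira–Spencer map $T_uL\to H^1(Y_u,\Theta)$ is injective for all $u\in L$ near $0$. Apply Proposition G to $\pi:\mathcal K|_L\to L$. Since $\mathcal E^0\to\mathcal E^1$ is zero, the sheaf $R^1\pi_*(\Theta\otimes\pi^*\Omega^1_L)$ is a subsheaf of $\mathcal E^1\otimes\Omega^1_L$. The class of the locally split extension
$$0\to\pi^*\Omega^1_L\to\Omega^1_{\mathcal K|_L}\to\Theta^\vee\to0$$
therefore defines a homomorphism $\beta:(\mathcal E^1)^\vee\to\Omega^1_L$.

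Apply functoriality to the Zariski tangent vectors $\Omega^1_L\to\mathbb C_u$. It shows that the transpose of $\beta(u)$ is, up to sign, the Kodaira–Spencer map
$$T_uL\to H^1(Y_u,\Theta)\subset\mathcal E^1(u).$$
This map is injective at $0$. By Nakayama's lemma $\beta$ is onto near $0$, which proves the claim. Shrink $K$ accordingly.

Now suppose that $Y_u\simeq Y'$ for uncountably many $u\in L$. Apply Lemma 1 to the map from $I(Y'\times L,\mathcal K|_L)$ to $H^1(Y,\Theta)$. Some $r(I_a)\subset L$ has positive dimension, and $\mathcal K$ is trivial over it. Its tangent vectors are killed by the Kodaira–Spencer map, a contradiction. $\square$

From now on, Kuranishi spaces are taken small enough for Lemma 3 to hold.

**Lemma 4.** *Let $\mathcal X$ be a family over a connected manifold $U$. There are at most countably many holomorphic maps $g:U\to L$ such that $g^*\mathcal K$ is pointwise isomorphic to $\mathcal X$.*

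*Proof.* Let $I$ be the space of isomorphisms between the pull-backs of $\mathcal X$ and $\mathcal K$ to $U\times L$. Let $r:I\to U$ and $b:I\to L$ be its projections, and apply Lemma 1 to $r$.

By Lemma 3, $b$ takes countably many values on each fiber of $r$. So it is constant on the fibers of $r|_{I_a}$, which are connected. Hence $b=g_a\circ r$ on $I_a$, for a holomorphic map $g_a:r(I_a)\to L$.

Let $g$ be as in the statement. For each $t\in U$ there is a point of $I$ over $(t,g(t))$. Therefore
$$U=\bigcup_a\{t\in r(I_a)\mid g(t)=g_a(t)\}.$$
By Baire's theorem these sets are not all thin. So $g=g_a$ on $r(I_a)$ for some horizontal $I_a$. By the identity theorem, the index $a$ determines $g$. $\square$

### 2. Proof of Theorem 1

Remove from $S$ its singular locus. From each component of what remains, remove the set where $h^0$ is not minimal. We have removed a thin set, so we may assume that $S$ is a connected manifold and that $h^0\equiv k$.

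Near each $s$, the family $\mathcal X$ is induced from the Kuranishi family of $X_s$ by a map with values in the corresponding set $L$. Since $S$ is second countable, we obtain countably many Kuranishi families $\mathcal K_j\to K_j$, with $L_j=\{h^0=k\}$, such that every $X_s$ is isomorphic to a fiber over a point of some $L_j$.

Let $(U_i)$ be a countable basis of connected open subsets of $S$. Let $\mathcal G_{ij}$ be the set of holomorphic maps $g:U_i\to L_j$ such that $g^*\mathcal K_j$ is pointwise isomorphic to $\mathcal X|_{U_i}$. By Lemma 4 and Proposition 1, the set
$$\Sigma'=\bigcup_{i,j}\ \bigcup_{g\in\mathcal G_{ij}}B(\mathcal X|_{U_i},g^*\mathcal K_j)$$
is thin.

Let $s\notin\Sigma'$, and let $\mathcal X'$ be defined near $s$ and pointwise isomorphic to $\mathcal X$. Choose $j$ and $u\in L_j$ such that the fiber over $u$ is isomorphic to $X'_s$. By completeness at $u$, we have $\mathcal X'|_{U_i}\simeq g^*\mathcal K_j$ for some $U_i\ni s$ and some $g:U_i\to K_j$. All fibers of $\mathcal X'$ have $h^0=k$, so $g\in\mathcal G_{ij}$. Since $s\notin\Sigma'$, the families $\mathcal X$ and $\mathcal X'$ are locally isomorphic at $s$. Hence $\Sigma(\mathcal X)\subset\Sigma'$. $\square$

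## IV. Families of Kähler manifolds

### 1. Limits of graphs

Let $\mathcal X,\mathcal X'$ be families of $n$-dimensional manifolds over $S$. For $U\subset S$ open, let $r:C\to U$ be the space of $n$-cycles in the fibers $X_s\times X'_s$, $s\in U$. Let $C^\circ\subset C$ be the set of graphs of biholomorphisms.

The natural holomorphic map $I|_U\to C$ is a homeomorphism onto $C^\circ$, because convergence of graphs to a graph implies uniform convergence. We denote by $C_i$ the irreducible components of $C$ which meet $C^\circ$, and put $C_i^\circ=C_i\cap C^\circ$. There are countably many of them.

**Lemma 5.** *Assume that $X_0$ and $X'_0$ are Kähler, and let $U$ be a small enough neighborhood of $0$. Then each $C_i$ is proper over $U$, and $C_i\setminus C_i^\circ$ is a proper analytic subset of $C_i$. In particular $C^\circ$ is open in $C$.*

*Proof.* Choose $U$ so that both families are topologically trivial over it. The cycles of $C_i$ then have a fixed class in $H_{2n}(X_0\times X'_0,\mathbb Z)$.

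Let $\tilde U\to U$ be a resolution of singularities. By the stability theorem of [K-S2] and a partition of unity on $\tilde U$, after shrinking $U$, the products $X_s\times X'_s$ carry Kähler forms depending smoothly on a point of $\tilde U$ above $s$. The volume of a cycle of the given class is then a continuous function on $\tilde U$. Over a compact subset of $U$, these forms are uniformly comparable with a fixed Hermitian metric. Properness follows from Proposition B.

Every cycle of $C_i$ has degree one over both factors. If both projections of its support are finite, it is therefore irreducible and reduced. The projections are then finite bimeromorphic maps onto manifolds, so the cycle is a graph.

Thus $C_i\setminus C_i^\circ$ is the image of the locus in the incidence set where the projection to $C_i\times\mathcal X$ or to $C_i\times\mathcal X'$ has positive fiber dimension. This locus is analytic and proper over $C_i$, so its image is analytic. $\square$

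### 2. Proof of Theorem 2

(i) Let $Z$ be the union of the singular locus of $S$ and of the subsets of the irreducible components of $S$ where $h^0$ exceeds its minimum on that component. It is closed, analytic and nowhere dense. It is empty if $S$ is smooth and $h^0$ is constant. By Proposition 1, it suffices to prove that $B\cup Z$ is analytic.

We may treat each component of $S$ separately. So assume that $S$ has pure dimension $d$ and that $h^0=k$ outside $Z$. Take $U$ as in Lemma 5.

Let $\phi\in I$ lie over $U\setminus Z$. By Lemma 2, $\dim_\phi I\le d+k$, with equality if and only if $r$ has a local section through $\phi$. In that case $I$ is smooth at $\phi$ and $r$ is a submersion there. Consequently
$$U\setminus(B\cup Z)=\bigcup_{\dim C_i=d+k}r(C_i^\circ)\setminus Z,$$
and each set on the right is open. By Lemma 5 and Proposition C it is also constructible, so its complement in $U$ is analytic. Thus $(B\cup Z)\cap U$ is an intersection of analytic sets, hence analytic.

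(ii) Let $0\in S$, and let $\mathcal K\to K$ be the Kuranishi family of $X_0$. Choose $K$ and a connected neighborhood $U$ of $0$ so small that $\mathcal X|_U\simeq f^*\mathcal K$ for some $f:U\to L$, and that Lemma 5 applies to the pull-backs of $\mathcal X$ and $\mathcal K$ to $U\times L$.

The images $R_i$ of the corresponding components $C_i$ are irreducible closed analytic subsets of $U\times L$. By Proposition C, the image of $C_i^\circ$ contains a non-empty open subset of $R_i$. On this subset the projection to $U$ has countable fibers, by Lemma 3. Hence $\dim R_i\le\dim U$. So either $R_i$ is the graph of $f$, or
$$A_i=\{s\in U\mid(s,f(s))\in R_i\}$$
is a proper closed analytic subset of $U$.

Let $s$ lie in none of these proper subsets, and let $\mathcal X'$ be pointwise isomorphic to $\mathcal X$ near $s$. By completeness at $f(s)$, we have $\mathcal X'\simeq g^*\mathcal K$ on a connected neighborhood of $s$, with $g(s)=f(s)$. The map $g$ takes values in $L$, and its graph is covered by the $R_i$. By Baire's theorem it lies in a single $R_i$. Then $s\in A_i$, so $R_i$ is the graph of $f$. Hence $g=f$ near $s$. $\square$

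### 3. Manifolds without rational curves

**Lemma 6.** *In Lemma 5, assume that $X_0$ and $X'_0$ contain no rational curve. Then every cycle of $C_i$ lying over $0$ is a graph.*

*Proof.* Let $c$ be such a cycle. Choose a holomorphic map $\mathbb D\to C_i$ sending $0$ to $c$ and $\mathbb D^*$ into $C_i^\circ$, and pull both families back to $\mathbb D$. The component of the incidence set which dominates $\mathbb D$ is the graph of a bimeromorphic map $\Phi$ between their total spaces. These are manifolds, and $\Phi$ is an isomorphism over $\mathbb D^*$.

By Hironaka's theorem, the indeterminacy of $\Phi$ is locally resolved by blow-ups with smooth centers. The fibers of a composition of such blow-ups are connected by chains of rational curves. A fiber over a point of $X_0$ is mapped into $X'_0$, hence to a point. So $\Phi$ is holomorphic, and the same holds for $\Phi^{-1}$. By continuity, $c$ is the graph of $\Phi|_{X_0}$. $\square$

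*Proof of Theorem 3.* We first check that $h^0$ is constant near $0$, by a standard argument (compare [Fu2]). Lemmas 5 and 6, applied over a point, show that $A=\operatorname{Aut}^0(X_0)$ is compact. Its holomorphic representation on $H^1(X_0,\Theta)$ is therefore trivial. Take an $A$-invariant metric in Proposition K. All the forms $\alpha(u)$ are then $A$-invariant, so the real Lie group $A$ acts faithfully by automorphisms on every fiber of the Kuranishi family. Hence $h^0(u)\ge h^0(0)$, and semicontinuity gives equality.

Let $\mathcal X'$ be pointwise isomorphic to $\mathcal X$ near $0$, and take $U$ as in Lemma 5. The closed analytic sets $r(C_i)$ cover $U$. By Baire's theorem one of them contains the irreducible component of $U$ through $0$, which is a neighborhood of $0$.

The fiber of this $C_i$ over $0$ is compact, and consists of graphs by Lemma 6. Cover it by finitely many of the product neighborhoods of Lemma 2. By properness, they contain all points of $C_i$ over some neighborhood of $0$. Thus finitely many germs $(S_\phi,0)$ cover the irreducible germ $(S,0)$. One of them equals $(S,0)$, and $r$ has a section through the corresponding $\phi$. $\square$

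*Remark.* No hypothesis of Theorem 3 can be dropped. For the Kähler condition, take the Hopf surfaces of [K-S1]. For rational curves, take the K3 surfaces of [Ki]. For non-reduced bases, see [Me1, Section V.2].

For irreducibility, let $E_u$, $u\in\mathbb D$, be the elliptic curve whose period $\tau$ satisfies $u=(\tau-i)/(\tau+i)$. Then $E_u\simeq E_{-u}$. Over $\{t_1t_2=0\}\subset\mathbb D^2$, the families $E_{t_1+t_2}$ and $E_{t_1-t_2}$ are pointwise isomorphic. A local isomorphism at $0$ would give, through its action on homology, one element of $\mathrm{SL}_2(\mathbb Z)$ acting both as $u\mapsto u$ and as $u\mapsto-u$.

## V. Counterexamples

In this section the second family is always defined over the whole base. So the examples remain valid if this is required in the definition of the local isomorphism property, as it is in [Ki].

### 1. A dense exceptional set

We use standard facts on K3 surfaces [Hu], and the elementary modifications of Burns and Rapoport.

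**Proposition BR** ([B-R]). *Let $\mathcal X\to\mathbb D$ be a family of K3 surfaces. Suppose that $X_s$ contains a smooth rational curve which does not deform to the nearby fibers. Then there are a family $\mathcal X'\to\mathbb D$ with $X'_s\simeq X_s$, and an isomorphism between $\mathcal X$ and $\mathcal X'$ over $\mathbb D\setminus\{s\}$ which does not extend to an isomorphism over $\mathbb D$.*

*Proof of Theorem 4.* Let $\Lambda$ be the K3 lattice. By the local Torelli theorem, there is a marked family $\mathcal X\to\mathbb D$ whose periods $\sigma(t)$ span $\Lambda\otimes\mathbb C$. For each non-zero $v\in\Lambda\otimes\mathbb R$, the function $\langle v,\sigma(t)\rangle$ has isolated zeros. In particular, no curve in a fiber deforms to the nearby fibers.

For all but countably many $t$, the only elements of $O(\Lambda)$ having $\sigma(t)$ as an eigenvector are $\pm1$. The group $\operatorname{Aut}(X_t)$ acts faithfully on $\Lambda$ and preserves the Kähler cone, so it is trivial for these $t$.

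Suppose that $X_s$ contains a smooth rational curve, and let $\mathcal X'$ be given by Proposition BR. It is pointwise isomorphic to $\mathcal X$. A local isomorphism at $s$ would agree with the given isomorphism on a dense set of nearby fibers, and so would extend it. Hence $s\in\Sigma(\mathcal X)$.

It remains to see that such points $s$ are dense. Fix $t_0$. The real orthogonal complement of $\sigma(t_0)$ has signature $(1,19)$, so it contains an isotropic vector $v\neq0$. The line $\mathbb Rv$ is a limit of lines spanned by vectors $\delta_j\in\Lambda$ of square $-2$. Indeed, rational isotropic lines are dense among the real ones. Moreover, a primitive isotropic $v'\in\Lambda$ is orthogonal to some $\delta$ of square $-2$, and all the vectors $\delta+jv'$ have square $-2$.

By Hurwitz's theorem, the functions $\langle\delta_j,\sigma(t)\rangle$ have zeros $s_j$ tending to $t_0$. By Riemann–Roch, one of $\pm\delta_j$ is effective on $X_{s_j}$, which therefore contains a smooth rational curve. $\square$

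### 2. A threefold with a torus action

We construct a compact threefold $M$ in three steps. For toric varieties we refer to [Ful].

*Step 1: a toric threefold.* Let $e_1,e_2,e_3$ be the basis of $\mathbb Z^3$, and put
$$w=e_1-e_2+e_3,\qquad u=e_1+e_2.$$
Consider the twelve unimodular cones
$$\langle\pm e_1,e_2,e_3\rangle,\qquad\langle\pm e_1,e_3,w\rangle,\qquad\langle\pm e_1,w,-e_2\rangle,$$
$$\langle\pm e_2,e_1,-e_3\rangle,\qquad\langle\pm e_2,-e_3,-w\rangle,\qquad\langle\pm e_2,-w,-e_1\rangle.$$
The first six subdivide the upper half-space, as one sees by projecting along $e_1$. The last six subdivide the lower half-space. Both sets induce the four quadrants on the horizontal plane, so they form a complete fan. Let $Y$ be the smooth compact toric threefold defined by its star subdivision at $u$ and $-u$.

Let $T\simeq(\mathbb C^*)^2$ be the subtorus whose lattice of one-parameter subgroups is $N=\mathbb Ze_1+\mathbb Ze_2$. The third coordinate defines a $T$-invariant map $z:Y\to\mathbb P^1$. Over $\mathbb C^*$ it is a product, whose fiber is the del Pezzo surface of degree six, with rays $\pm e_1,\pm e_2,\pm u$. The fiber over $0$ is the union of the two toric divisors of $e_3$ and $w$, which meet. The fiber over $\infty$ is the union of those of $-e_3$ and $-w$.

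The fan is preserved by the commuting involutions
$$\iota:(e_1,e_2,e_3)\mapsto(-e_1,-e_2,w),\qquad\kappa:(e_1,e_2,e_3)\mapsto(e_2,e_1,-e_3).$$
The induced automorphisms of $Y$ satisfy $z\circ\iota=z$ and $z\circ\kappa=1/z$. The group they generate permutes simply transitively the four cones $\pm\langle e_1,u\rangle$, $\pm\langle u,e_2\rangle$. These define four disjoint curves in $Y$, fixed pointwise by $T$.

The cones $\langle e_1,u,\pm e_3\rangle$ define an open set $\mathbb C^2\times\mathbb P^1\subset Y$ on which $z$ is the second projection. It contains one of the four curves, namely $\{0\}\times\mathbb P^1$, and misses the others. The torus $T$ acts on $\mathbb C^2$ as the group of diagonal matrices, and the one-parameter subgroup $\rho=e_1+u$ acts by homotheties.

*Step 2: base change to an elliptic curve.* Put $q=1/4$ and $E=\mathbb C^*/q^{\mathbb Z}$, written multiplicatively. The class of $\lambda\in\mathbb C^*$ is $[\lambda]$, and $-p$ means $[-1]p$. The 2-torsion subgroup is $E[2]=\{[\pm1],[\pm2]\}$.

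By Abel's theorem there is a meromorphic function $\varphi$ on $E$ with simple zeros at $[1],[2]$ and simple poles at $[-1],[-2]$, and no other zeros or poles. Comparing divisors, and looking at the simple zero $[1]$, we find $\varphi(1/p)=-\varphi(p)$. Likewise $\varphi(p)\varphi(-1/p)$ is constant, and we scale $\varphi$ so that it equals $1$. Put
$$M_1=\{(y,p)\in Y\times E\mid z(y)=\varphi(p)\},$$
with projection $\varpi:M_1\to E$. This is a compact connected manifold, since $\varphi$ is unramified over $0$ and $\infty$.

Let $\varepsilon=(1,1,-1)$ in the big torus of $Y$. The maps
$$(y,p)\mapsto(\varepsilon\iota y,1/p),\qquad(y,p)\mapsto(\kappa y,-1/p)$$
are automorphisms of $M_1$, which we again call $\iota$ and $\kappa$. Together with $T$ they generate a group $G$ such that $G/T\simeq(\mathbb Z/2)^2$.

The four curves of Step 1 give four disjoint sections of $\varpi$, permuted simply transitively by $G/T$. One of them is $\{0\}\times E$, in an open set $\mathbb C^2\times E\subset M_1$. For $p\in E$, put
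$$O_p=(\mathbb C^*)^2\times\{p\}\subset\mathbb C^2\times E.$$
This is a free orbit of $T$. If $p\notin E[2]$, it is the only two-dimensional orbit in its fiber. If $p\in E[2]$, there are two, and $O_p$ is the one given by the ray $e_3$ or $-e_3$. Hence
$$\kappa(O_p)=O_{-1/p}\ \text{ for all }p,\qquad\iota\kappa(O_p)=O_{-p}\ \text{ for }p\notin E[2].\tag{1}$$

*Step 3: replacing the sections by Hopf surfaces.* This step is a logarithmic transformation. Let
$$W=\big((\mathbb C^2\setminus0)\times\mathbb C\big)\big/\big((v,\lambda)\sim(q^{-1}v,q\lambda)\big),$$
with $T$ acting on $v$. The hypersurface $H=\{\lambda=0\}$ is a Hopf surface. The map
$$(v,\lambda)\longmapsto(\lambda v,[\lambda])\tag{2}$$
is a $T$-equivariant isomorphism from $W\setminus H$ onto $(\mathbb C^2\setminus0)\times E$. Moreover $\lambda v:W\to\mathbb C^2$ is proper.

We may therefore replace $\mathbb C^2\times E$ by $W$, and obtain again a compact Hausdorff manifold. We transport this operation by $G$ to the other three sections.

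The result is a compact threefold $M$ with an action of $G$, containing four disjoint Hopf surfaces. Their complement $M^\circ$ is the complement of the four sections in $M_1$. In particular, $\varpi$ is defined on $M^\circ$.

### 3. Automorphisms of the threefold

**Lemma 7.** *The identity component of $\operatorname{Aut}(M)$ is $T$.*

*Proof.* Let $\xi$ be a holomorphic vector field on $M$. By Hartogs' theorem, its restriction to $M^\circ$ extends to $M_1$. The tangent bundle of $E$ is trivial, so $d\varpi(\xi)$ is a constant function. It vanishes where the two components of a singular fiber meet. Hence $\xi$ is tangent to the fibers.

All vector fields on the del Pezzo surface of degree six come from $T$. So on $\mathbb C^2\times E$ we have $\xi=a(p)\,x_1\partial_{x_1}+b(p)\,x_2\partial_{x_2}$. The functions $a$ and $b$ are holomorphic on $E$, hence constant. $\square$

**Lemma 8.** *Every isomorphism between the blow-ups of $M$ at points $m$ and $m'$ is induced by an automorphism of $M$ sending $m$ to $m'$.*

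*Proof.* We first show that $M$ contains no submanifold $P\simeq\mathbb P^2$. If $P$ met one of the Hopf surfaces $H'$, the intersection would contain a curve $\ell$. Computed on $P$, the number $H'\cdot\ell$ is positive. Computed on $H'$, it is zero, since $b_2(H')=0$. So $P\subset M^\circ$. Then $\varpi$ is constant on $P$, and $P$ is a component of a fiber of $M_1\to E$. But each such component meets one of the four sections, a contradiction.

Now let $P'$ be the exceptional divisor over $m'$, and let $P$ be the image of the exceptional divisor over $m$. By the above, they meet. If they were distinct, a curve $\ell\subset P\cap P'$ would satisfy $P'\cdot\ell>0$ on $P$ and $P'\cdot\ell<0$ on $P'$. So $P=P'$, and the isomorphism descends. $\square$

The obstruction to local isomorphism is part (ii) of the next lemma.

**Lemma 9.** *(i) Every automorphism $\gamma$ of $M$ preserves $M^\circ$, and $\varpi\circ\gamma=\gamma_E\circ\varpi$ for an automorphism $\gamma_E$ of $E$.*

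*(ii) If $\gamma_E$ is the inversion $p\mapsto1/p$, then $\gamma(O_p)\ne O_p$ for every $p\in E[2]$.*

*Proof.* (i) By Lemma 7, $\gamma$ normalizes $T$. The stabilizer in $T$ of a point of $M^\circ$ is algebraic, so it has finitely many components. The stabilizer of a point $(v,0)\in H$ is $\{\theta\mid\theta v\in q^{\mathbb Z}v\}$, which has infinitely many. The same holds on the other Hopf surfaces. Hence $\gamma$ preserves $M^\circ$.

The map $\varpi\circ\gamma$ is $T$-invariant, so it is constant on each $O_p$. This defines a holomorphic map $\gamma_E$, and the required identity holds by density. Applying the same to $\gamma^{-1}$ shows that $\gamma_E$ is invertible.

(ii) Suppose that $\gamma(O_p)=O_p$. Conjugating by $\kappa$ if necessary, we may assume $\varphi(p)=0$. The closure of $O_p$ in $M_1$ is then the toric divisor of $e_3$. It is the toric surface whose rays are spanned by
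$$R=\{e_1,\ e_1+e_2,\ e_2,\ -e_1,\ e_1-e_2\}\subset N.$$
Thus $R$ is the set of primitive $n\in N$ such that, for $m\in O_p$, the point $n(s)m$ tends as $s\to0$ to a point of $M^\circ$ with a one-dimensional orbit. The automorphism $A$ of $N$ induced by $\gamma$ therefore preserves $R$.

The only opposite vectors in $R$ are $\pm e_1$, and $e_1-e_2$ is alone on its side of the line they span. So $Ae_1=\pm e_1$, and $A$ fixes $e_1-e_2$. If $Ae_1=-e_1$, then $Ae_2=e_2-2e_1\notin R$. Hence $A$ is the identity, that is, $\gamma$ commutes with $T$.

For every $m=(v,\lambda)\in O_p\subset W$, the points
$$\rho(q^j)m=(q^jv,\lambda)\sim(v,q^j\lambda)$$
converge to a point of $H$ as $j\to+\infty$. Applying this to $m$ and to $\gamma(m)$, we see that $\gamma(H)$ meets $H$. Since $\gamma$ permutes the four Hopf surfaces, $\gamma(H)=H$.

Let $c$ be the positively oriented boundary of a small holomorphic disk transverse to $H$. Then $\gamma(c)$ is another such loop. As $H$ is connected, the two are freely homotopic in $M^\circ$. So $\gamma_E$ fixes the class of $\varpi(c)$ in $H_1(E,\mathbb Z)$. By (2), this is the class of a circle $|\lambda|=\text{const}$, which is not zero. But the inversion acts on $H_1(E,\mathbb Z)$ by $-1$, a contradiction. $\square$

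### 4. Proof of Theorem 5

Let $S=\mathbb C\times E$. Define a holomorphic map $f:S\to W\subset M$ by
$$f(t,[c])=\big((c^{-1},c^{-1}),\,ct\big).$$
For $t\ne0$, formula (2) identifies $f(t,e)$ with the point $((t,t),[t]e)$ of $O_{[t]e}$.

Let $\mathcal X\to S$ be the blow-up of $S\times M$ along the graph of $f$. Its fiber over $s$ is the blow-up of $M$ at $f(s)$. Every point $f(s)$ has a discrete stabilizer in $T$, including when $t=0$. So $h^0\equiv0$, by Lemmas 7 and 8. Let $\mathcal X'$ be the pull-back of $\mathcal X$ by $(t,e)\mapsto(-t,e)$.

**Proposition 2.** *The families $\mathcal X$ and $\mathcal X'$ are pointwise isomorphic, and*
$$B(\mathcal X,\mathcal X')=(\{0\}\times E)\ \cup\ \{(t,e)\mid t\ne0,\ [t]e\in E[2]\}.$$
*Their restrictions to a line $\mathbb C\times\{e\}$ fail to be locally isomorphic exactly at the points of this set lying on the line.*

*Proof.* For $t=0$ the two fibers are equal. Let $t\neq0$ and $p=[t]e$, so that $f(t,e)\in O_p$ and $f(-t,e)\in O_{-p}$.

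If $p\notin E[2]$, then (1) gives a unique $\theta\in T$ with $\theta\iota\kappa f(t,e)=f(-t,e)$. It depends holomorphically on $(t,e)$, so the families are locally isomorphic at this point.

If $p\in E[2]$, then $\kappa(O_p)=O_{-1/p}=O_{-p}$. So the two fibers are again isomorphic.

Suppose that the families, or only their restrictions to $\mathbb C\times\{e\}$, are locally isomorphic at a point $(t_0,e)$ with $t_0\ne0$ and $p_0=[t_0]e\in E[2]$. By Lemma 8 there are automorphisms $\gamma_t$ of $M$, depending continuously on $t$ in a small disk about $t_0$, such that
$$\gamma_tf(t,e)=f(-t,e).$$
By Lemma 7, $(\gamma_t)_E$ does not depend on $t$. It sends $[t]e$ to $-[t]e$ for all $t$ in the disk, so it is the map $p\mapsto-p$. Moreover $\gamma_{t_0}$ sends the orbit $O_{p_0}$ onto $O_{-p_0}$. By (1), $\kappa\gamma_{t_0}$ induces the inversion on $E$ and preserves $O_{p_0}$. This contradicts Lemma 9.

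Finally, on each line $\mathbb C\times\{e\}$ these points $t_0$ accumulate at $0$, and the set where local isomorphism fails is closed. $\square$

Restricting to the line $e=[1]$ gives Theorem 5 (i), since $[t]\in E[2]$ means that $t=\pm2^j$ for some $j\in\mathbb Z$.

For (ii), observe that $B(\mathcal X,\mathcal X')$ contains the connected curve
$$\Gamma=\{(t,[t]^{-1})\mid t\in\mathbb C^*\}.$$
If $B$ lies in a countable union of closed analytic subsets of $S$, then one of them contains $\Gamma$, by Baire's theorem and the identity theorem. But $\Gamma$ meets every line $\mathbb C\times\{e\}$ in a set which accumulates at $(0,e)$. That analytic subset therefore contains all these lines, and equals $S$. $\square$

*Remark.* Theorem 5 (i) shows that Theorem 2 (i) fails for non-Kähler fibers, even locally on the base. Theorem 5 (ii) is a global statement. We do not decide here whether the local statement of Theorem 2 (ii) can fail for non-Kähler fibers.
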